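\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Vortex-Wave equation in a stratified fluid as the limit of the Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that point vortices persist in an ideal stratified fluid. For the planar Boussinesq equation without viscosity or diffusion, we place finitely many point vortices of arbitrary signs in a smooth, compactly supported ambient vorticity and buoyancy. Nothing is assumed about these data at the vortices. The resulting Vortex-Wave system has a local in time solution with bounded ambient vorticity and Lipschitz ambient velocity. The solution is unique in a H\"older class adapted to the rotation, and it is the limit of smooth Boussinesq flows with concentrated blobs of arbitrary shape. This holds although the buoyancy gradient, which is the source of vorticity, in general ceases instantly to be locally integrable.
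\end{abstract}

\section{Introduction}

An ideal stratified fluid in the plane is described by the Boussinesq equation
\begin{equation}\label{B}
\p_tw+v\cdot\nabla w=\p_1\theta,\qquad \p_t\theta+v\cdot\nabla\theta=0,\qquad v=K*w.
\end{equation}
Here $w$ is the vorticity, $v$ the velocity, $\theta$ the buoyancy, and $K(x)=x^\perp/(2\pi|x|^2)$ the Biot-Savart kernel. For $\theta=0$ this is the Euler equation. We use the following classical result, see \cite{CKN} and \cite[Theorem 1.1]{D}.

\begin{theorem}\label{classical}
For $w_0,\theta_0\in C_c^\infty(\R^2)$, equation \eqref{B} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla\theta\|_{L^\infty}dt=\infty$.
\end{theorem}

When part of the vorticity is sharply concentrated, one would like to replace that part by point vortices of strengths $a_i\neq0$ at positions $z_i(t)$, $1\le i\le N$. The remaining ambient vorticity $\omega$ should then solve the stratified Vortex-Wave system
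\begin{equation}\label{VW}
\begin{gathered}
\p_t\omega+v\cdot\nabla\omega=\p_1\theta,\qquad \p_t\theta+v\cdot\nabla\theta=0,\\
v=u+\sum_i a_iK(x-z_i),\qquad u=K*\omega,\\
\dot z_i=u(z_i,t)+\sum_{j\ne i}a_jK(z_i-z_j).
\end{gathered}
\end{equation}
A standard example is a vortex pair descending through a stratified atmosphere \cite{S}. For $\theta=0$ the system is due to Marchioro and Pulvirenti \cite{MP91}, who constructed solutions and raised two questions.
\begin{itemize}
\item[I.] Do the initial data determine the solution?
\item[II.] Is the system the limit of the fluid equation as vortex blobs shrink to points?
\end{itemize}
For $\theta=0$, uniqueness was proved by Lacave and Miot \cite{LM} when $\omega_0$ is constant near the vortex, and by Meyer \cite{M} when $\omega_0$ is constant up to an error $O(|x-z(0)|^\beta)$ with $\beta>2$. The second question was studied in \cite{MP93} under localization assumptions, and by Bjorland \cite{Bj} for one blob in a general bounded ambient vorticity. Vanishing viscosity limits are treated in \cite{NN,N}.

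This paper takes up the problem of \cite{Bj} in a stratified fluid, where even existence is in doubt. To see why, let a vortex at the origin rotate the fluid with angular velocity $\gamma r^{-2}$. It turns the stratification $x_2$ into
\begin{equation}\label{spiral}
\theta=r\sin(\vp-\gamma tr^{-2}).
\end{equation}
Thus $|\nabla\theta|$ is of size $tr^{-2}$, and the source in the vorticity equation is not locally integrable for any $t>0$. The results we know for singular solutions of \eqref{B} in the plane concern bounded vorticity and require the buoyancy to be flat at the singular points. For singular vortex patches, Hassainia and Hmidi \cite{HH} take $\theta_0$ constant near those points, and Hmidi, Houamed and Zerguine \cite{HHZ} relax this to a vanishing condition on $\nabla\theta_0$. We know of no existence theorem for \eqref{VW} with $\nabla\theta_0(z_i(0))\ne0$.

We prove existence without any flatness, and answer both questions in a class of solutions which we now describe. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix $d\in(0,1/10]$ such that $|z_i-z_j|\ge9d$ for $i\neq j$. Near $z_i$ we write
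\[
\xi=x-z_i=re^{\ii\vp},\qquad y=r^{-2},\qquad \gamma_i=a_i/2\pi .
\]
For noninteger $\alpha>0$, let $\cC^\alpha_\mu$ be the space of functions $f$ on a punctured disc for which $r^{-\mu}f$ has finite $C^\alpha$ norm \emph{in the variables $(y,\vp)$}. The spiral \eqref{spiral} lies in $\cC^\alpha_1$ for every $\alpha$. Let $\cH^\alpha$ consist of the functions which are $C^\alpha$ outside the discs $B_{d/2}(z_i)$ and which, in each $B_d(z_i)$, are a constant plus an element of $\cC_1^\alpha$. Its norm is the sum of the norms of these pieces. Finally put
\[
\{f,g\}=\p_1f\,\p_2g-\p_2f\,\p_1g,\qquad
\phi_0=-\sum_i\frac1{\gamma_i}\,\chi\Big(\frac{|x-z_i|}d\Big)|x-z_i|^2(x-z_i)_1 .
\]

\begin{definition}\label{def}
A regular solution of \eqref{VW} on $[0,T]$ consists of noncolliding $C^1$ paths $z_i$ and bounded, compactly supported functions $\omega,\theta$, weakly continuous in time, such that:
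\begin{itemize}
\item[(i)] The system \eqref{VW} holds, its first line in the sense of distributions on $\R^2\times(0,T)$.
\item[(ii)] With $q_0=\omega-\{\theta,\phi_0\}$, the quantity
\[
X(t)=\|\theta(t)\|_{\cH^{5/2}}+\|q_0(t)\|_{\cH^{3/2}}
\]
is bounded, and the limits of $\theta$ and $q_0$ at each vortex do not depend on $t$.
\end{itemize}
\end{definition}

The definition does not depend on the choice of $d$.

\begin{theorem}\label{main}
Let $\omega_0,\theta_0\in C_c^\infty(\R^2)$, let $z_1^0,\dots,z_N^0$ be distinct, and let $a_1,\dots,a_N$ be nonzero. There is $T>0$ with the following properties.
\begin{itemize}
\item[(i)] The system \eqref{VW} has a regular solution on $[0,T]$ with these data, and $u\in L^\infty([0,T];W^{1,\infty}(\R^2))$.
\item[(ii)] Two regular solutions with the same data agree as long as both exist.
\item[(iii)] Suppose $g=|\nabla\theta_0(z_i^0)|\ne0$ and $0<t\le T$. Then $\nabla\theta(t)$ is not integrable in any neighborhood of $z_i(t)$, and
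\[
\liminf_{x\to z_i(t)}\omega(x,t)\le\omega_0(z_i^0)-gt,\qquad
\limsup_{x\to z_i(t)}\omega(x,t)\ge\omega_0(z_i^0)+gt .
\]
\end{itemize}
\end{theorem}

For the second question we use the following approximate data.

\medskip\noindent{\bf Assumption:} The blobs $\delta^\epsilon_{i,0}$ are smooth and, for some fixed $M$,
\begin{equation}\label{blob}
\supp\delta_{i,0}^\epsilon\subset B_\epsilon(z_i^0),\qquad 0\le\delta_{i,0}^\epsilon\le\epsilon^{-M},\qquad\int\delta_{i,0}^\epsilon\,dx=1 .
\end{equation}

\noindent{\bf Assumption:} The ambient data are leveled in a vanishing neighborhood of each blob. For some $R=R(\epsilon)\to0$ with $R\ge\epsilon^{1/5}$, and for $f=\omega_0,\theta_0$,
\begin{equation}\label{level}
f^\epsilon=f+\sum_i\chi\big(|x-z_i^0|/R\big)\big(f(z_i^0)-f\big).
\end{equation}

\begin{theorem}\label{limit}
Let $T$ be as in Theorem \ref{main} and assume \eqref{blob}--\eqref{level}. For small $\epsilon$, the solution $(w^\epsilon,\theta^\epsilon)$ of \eqref{B} with data $(\omega_0^\epsilon+\sum a_i\delta_{i,0}^\epsilon,\ \theta_0^\epsilon)$ is smooth on $[0,T]$. Write $w^\epsilon=\omega^\epsilon+\sum a_i\delta_i^\epsilon$, where the $\delta_i^\epsilon$ are the transported blobs. As $\epsilon\to0$, uniformly in $t\in[0,T]$, the support of $\delta_i^\epsilon$ shrinks to $z_i(t)$ and
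\[
\|\theta^\epsilon-\theta\|_{L^\infty}+\|K*\omega^\epsilon-u\|_{L^\infty}+\|\omega^\epsilon-\omega\|_{L^p}\to0,\qquad1\le p<\infty .
\]
\end{theorem}

We close with a remark on the scope of these results and one on the proof. The results are local in time, like Theorem \ref{classical}. The point is that $T$ does not depend on $\epsilon$. Uniqueness is proved among regular solutions, not among all bounded weak solutions. The leveling \eqref{level} places no restriction on the limit, but we do not know whether it can be omitted from the approximation.

The proof rests on two cancellations. First, the buoyancy force is $\p_1\theta=\{\theta,\xi_2\}$, and the height $\xi_2$ of a particle is, to leading order, the time derivative of $\phi_0$ along its orbit. So the nonintegrable source produces only the bounded vorticity $\{\theta,\phi_0\}$. Second, we need the flow to be regular in $(y,\vp)$, although $y$ changes at the rate $r^{-2}$. We find a bounded correction $\eta$ such that $y+\eta$ changes at a bounded rate. The contribution of $\{\theta,\phi_0\}$ to this rate is bounded with no power of $r$ to spare, so the problem is critical. The rest of the nearby vorticity is averaged by a superposition of Biot-Savart operators in stretched metrics (Lemma \ref{corr}), which loses no derivative.

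Several ingredients have precedents. The splitting into blobs and ambient vorticity, and the approximate vortex paths, follow \cite{Bj}. The moment estimates follow \cite{MP93,ISG}. Up to a factor $r$, the metric $dy^2+d\vp^2$ is the one used by Meyer \cite{M}. He also corrects the radius by means of the stream function, and predicts that the oscillation of the nearby vorticity gives further cancellation. Absorbing the buoyancy into a modified vorticity is familiar from the diffusive Boussinesq equation \cite{HKR}, where diffusion plays the role that rotation plays here. Lemma \ref{schauder}(i) is a partial Schauder estimate of the type in \cite{F,DK}.

\section{Construction of the Approximate Sequence}\label{approx}

\subsection{Decomposition of Solutions for the Boussinesq Equation}

Choose $d$ so that $|z_i^0-z_j^0|\ge10d$. Let $(w^\epsilon,\theta^\epsilon)$ be given by Theorem \ref{classical} for the data of Theorem \ref{limit}, and let $v^\epsilon=K*w^\epsilon$. Let $\delta_i^\epsilon$ be $\delta_{i,0}^\epsilon$ transported by $v^\epsilon$, and set
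\[
\omega^\epsilon=w^\epsilon-\sum_ia_i\delta_i^\epsilon,\qquad u^\epsilon=K*\omega^\epsilon .
\]
Then $(\omega^\epsilon,\theta^\epsilon)$ solves the first line of \eqref{VW} with velocity $v^\epsilon$. We define $z_i^\epsilon$ by the last line of \eqref{VW}, with $u^\epsilon$ in place of $u$ and $z_i^\epsilon(0)=z_i^0$.

\subsection{Forced Solutions}

Near a vortex put $s=\log r$ and $\p=(\p_s,\p_\vp)$. Let $S^\mu$ denote the functions with $|\p^nf|\le C_nr^\mu$ for all $n$. Note that $S^\mu\subset\cC_\mu^\alpha$ for every $\alpha$.

\begin{definition}
A forced solution is defined as in Definition \ref{def}, except that
\[
v=u+\sum_ia_iK(x-z_i)+\nabla^\perp h .
\]
Here $h(\cdot,t)$ is bounded in $S^4$ in each $B_d(z_i)$, and its derivatives of every order are bounded outside the discs $B_{d/2}(z_i)$, uniformly in $t$.
\end{definition}

Away from the vortices a forced solution satisfies the equations classically. The set $\supp\omega\cup\supp\theta$ is carried by the flow, so its area does not grow. Constants may depend on this area, on $N$, $d$ and the $a_i$, and on the bounds for $h$.

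\section{Moment Estimates for the Blobs}

In this section we drop the superscript $\epsilon$.

\begin{lemma}\label{moments}
For each $C_1$ there is $T_1>0$ with the following property. Suppose that on $[0,T']\subset[0,T_1]$ we have $\|\nabla u\|_{L^\infty}\le C_1$, $|z_i-z_j|\ge9d$ and $\supp\delta_i\subset B_d(z_i)$. Then on this interval, for small $\epsilon$,
\[
\int|x-z_i|\,\delta_i\,dx\le\sqrt{2N}\,\epsilon,\qquad\supp\delta_i\subset B_{4\epsilon^{1/4}}(z_i).
\]
\end{lemma}

\begin{proof}
Put $m_{p,i}=\int|x-z_i|^p\delta_i\,dx$ and $I=\sum_im_{2,i}$. In $B_d(z_i)$ we have
\[
v-\dot z_i=a_iK*\delta_i+O\big(|\xi|+\sqrt I\big).
\]
The function $\xi\cdot K(\xi-\xi')$ is antisymmetric in $(\xi,\xi')$, and
\begin{equation}\label{Kb}
|\xi\cdot K(\xi-\xi')|\le\frac{\min(|\xi|,|\xi'|)}{2\pi|\xi-\xi'|}.
\end{equation}
By antisymmetry a blob does not change its own second moment. Hence $\dot I\le CI$, and $I\le2N\epsilon^2$ if $T_1$ is small. This gives the first bound.

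For $p\ge3$, symmetrization and \eqref{Kb} bound the self-interaction term in $\dot m_{p,i}$ by $C_pm_{p-3,i}m_{1,i}$. Therefore
\[
\dot m_{p,i}\le C_p\big(m_{p,i}+\epsilon^p+\epsilon\,m_{p-3,i}\big),
\]
and by induction $m_{3n,i}\le C_n\epsilon^n$. The mass of $\delta_i$ in $|\xi'|>\epsilon^{1/4}$ is thus at most $C_n\epsilon^{n/4}$. Since $\|K*f\|_{L^\infty}^2\le C\|f\|_{L^1}\|f\|_{L^\infty}$, this mass induces a velocity $o(\epsilon)$ if $n$ is large in terms of $M$.

At a point with $|\xi|\ge2\epsilon^{1/4}$, the rest of the blob induces a radial velocity at most $C\epsilon|\xi|^{-2}\le C\epsilon^{1/4}|\xi|$, by \eqref{Kb}. For small $\epsilon$, particles there satisfy $\frac d{dt}|\xi|\le C|\xi|$ with $C$ independent of $M$. The second bound follows after decreasing $T_1$.
\end{proof}

\begin{lemma}\label{forced}
Suppose in addition that $\omega=\omega_0(z_i^0)$ and $\theta=\theta_0(z_i^0)$ in each $B_{R/2}(z_i)$. Then $(\omega,\theta,z)$ is a forced solution on $[0,T']$. The bounds for $h$ are independent of $\epsilon$ and $C_1$, and $\|\nabla h\|_{L^\infty}\le C\epsilon^{3/5}$.
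\end{lemma}

\begin{proof}
Take
\[
h=\prod_i\Big(1-\chi\Big(\frac{8|x-z_i|}R\Big)\Big)\sum_j\gamma_j\int\log\frac{|x-x'|}{|x-z_j|}\,\delta_j(x')\,dx' .
\]
The forced velocity equals the true one outside the discs $B_{R/4}(z_i)$. Inside them the equations hold trivially. For small $\epsilon$ the blobs lie in $B_{R/16}(z_j)$, so the first moment bound gives $|\nabla^nh|\le C_n\epsilon r^{-1-n}$, where $r$ is the distance to the nearest vortex. On the support of $h$ we have $\epsilon\le R^5\le(8r)^5$, and the assertions follow.
\end{proof}

\section{Technical Lemmas on the Cylinder}

We work on the cylinder $(s,\vp)\in\R\times(\R/2\pi\mathbb Z)$. In this section $*$, $\Delta$, div and curl refer to its flat structure. For $L\ge1$ let $\|f\|_{\alpha,L}$ be the $C^\alpha$ norm of $f$ in the variables $(Ls,\vp)$. All H\"older exponents below belong to $\{1/2,3/2,5/2\}$. We have
\begin{equation}\label{up}
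\|f\|_{\alpha+1,L}\le C\big(\|f\|_{\alpha,L}+\|\p f\|_{\alpha,L}\big).
\end{equation}

The letter $\rho$ runs over the numbers $e^{-j}$, $j\geq0$, and $p_\rho(s)$ is a partition of unity by translates of one function, with $p_\rho$ supported in $|s-\log\rho|\le1$. On such a strip the variables $y$ and $\rho^{-2}s$ are uniformly equivalent. Hence the norm of $\cC_\mu^\alpha$ is equivalent to $\sup_\rho\rho^{-\mu}\|p_\rho f\|_{\alpha,\rho^{-2}}$. Since
\[
\{f,g\}=r^{-2}(f_sg_\vp-f_\vp g_s)=-2r^{-4}(f_yg_\vp-f_\vp g_y),
\]
we have the product rules
\begin{equation}\label{prod}
\cC_\mu^\alpha\cdot\cC_\nu^\alpha\subset\cC^\alpha_{\mu+\nu},\qquad
\{\cC_\mu^{\alpha+1},\cC_\nu^{\alpha+1}\}\subset\cC^\alpha_{\mu+\nu-4}.
\end{equation}

Define
\[
\Gamma(s,\vp)=\frac1{2\pi}\big(\log|1-e^{s+\ii\vp}|+e^s\cos\vp\big),\qquad k=\chi(2|s|)\,\Gamma .
\]
The function $\Gamma(s-s',\vp-\vp')$ is $\frac1{2\pi}\log|\xi-\xi'|$ minus its first order Taylor polynomial at $\xi=0$. The kernel $k$ is supported in $|s|\le1$, and $\Delta k=\delta_0+k_0$ with $k_0$ smooth and compactly supported.

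\begin{lemma}\label{schauder}
The following estimates hold uniformly in $L\ge1$, with $\|\cdot\|=\|\cdot\|_{\alpha,L}$.
\begin{itemize}
\item[(i)] $\|\p^nk*f\|\le C\|f\|$ for $n\le2$.
\item[(ii)] Let $m(s)$ range over a bounded subset of $C^\infty([-1,1])$ and let $Pf=(m\,\p_sk)*f$. For a vector field $b$ and $n\le1$,
\[
\|\p^nPf\|\le C\|f\|,\qquad\|\p^n[b\cdot\p,P]f\|\le C\big(\|b\|+\|\p b\|\big)\|f\| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Convolution commutes with derivatives, so we may take $\alpha=1/2$. For $n\le1$ the kernel is integrable. For $n=2$ write $\p k=\sum_{j\ge0}g_j$, where $g_j$ is supported within $C2^{-j}$ of the origin and $|\p^lg_j|\le C_l2^{j(1+l)}$. The kernel $\p^l\p_\vp g_j$ has mean zero on every circle $s=\text{const}$. In the convolution we may therefore replace $f(s',\vp')$ by $f(s',\vp')-f(s',\vp)$, which gives
\[
\|\p^l\p_\vp g_j*f\|_{L^\infty}\le C2^{j(l-1/2)}\|f\|,\qquad l=0,1 .
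\]
Summing in $j$ bounds $\p_\vp\p k*f$ in the ordinary $C^{1/2}$ norm, which dominates $\|\cdot\|$. The remaining derivative is $\p_s^2k*f=f+k_0*f-\p_\vp^2k*f$.

(ii) First let $m=1$. Put $V=\p k*f$ and $Z=b\cdot\p V-\p k*(b\cdot\p f)$, so that the commutator is the first component of $Z$. Writing $b\cdot\p f=\operatorname{div}(bf)-f\operatorname{div}b$ and using (i), we obtain the required bound for $\|Z\|$. Next,
\begin{align*}
\operatorname{curl}Z&=\p_sb\cdot\p V_\vp-\p_\vp b\cdot\p V_s,\\
\operatorname{div}Z&=\p_sb\cdot\p V_s+\p_\vp b\cdot\p V_\vp+b\cdot\p k_0*f-k_0*(b\cdot\p f),
\end{align*}
where subscripts on $V$ denote components. By (i) both obey the same bound. So does $\p Z$, by (i) and the identity
\[
Z=k*(\p\operatorname{div}Z+\p^\perp\operatorname{curl}Z)-k_0*Z .
\]

For general $m$, expand a smooth periodic extension as $\sum m_le^{\ii ls}$, with rapidly decreasing coefficients. If $P_1$ is the operator for $m=1$, then $P=\sum m_le^{\ii ls}P_1e^{-\ii ls}$ and
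\[
[b\cdot\p,P]=\sum_lm_le^{\ii ls}\big([b\cdot\p,P_1]+\ii l\,b_sP_1-\ii l\,P_1b_s\big)e^{-\ii ls}.
\]
Each term is covered by the previous bounds, at the cost of a power of $l$.
\end{proof}

The next lemma expresses the averaging caused by differential rotation.

\begin{lemma}\label{corr}
Let $\rho<1$, $L=\rho^{-2}$, $\Omega=\gamma e^{-2s}$ and $k_\rho(s,\vp)=k(s/\rho,\vp)$. Let $J_\rho$ be convolution with $(k-k_\rho)/(1-e^{2s})$. Then
\begin{equation}\label{Jid}
[\Omega\p_\vp,J_\rho]f=\Omega\,\p_\vp(k-k_\rho)*f,
\end{equation}
and for $\alpha=1/2,3/2$,
\begin{align*}
\|\p_\vp k_\rho*f\|_{\alpha+1,L}&\le C\rho\,\|f\|_{\alpha,L},\\
\|J_\rho f\|_{\alpha+1,L}&\le C|\log\rho|\,\|f\|_{\alpha,L},\\
\|[b\cdot\p,J_\rho]f\|_{\alpha+1,L}&\le C\rho^{-1}\big(\|b\|_{\alpha,L}+\|\p b\|_{\alpha,L}\big)\|f\|_{\alpha,L}.
\end{align*}
\end{lemma}

\begin{proof}
The identity follows from $\Omega(s)-\Omega(s')=\Omega(s)(1-e^{2(s-s')})$.

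For $1\le\lambda\le1/\rho$, the substitution $\tilde s=\lambda s$ turns $\|\cdot\|_{\alpha,L}$ into $\|\cdot\|_{\alpha,L/\lambda}$, and $L/\lambda\ge1$. With $\lambda=1/\rho$, convolution with $k_\rho$ becomes $\rho$ times convolution with $k$. Lemma \ref{schauder}(i) and \eqref{up} give the first estimate.

The kernel of $J_\rho$ equals
\[
m(s)\int_1^{1/\rho}(\p_sk)(\lambda s,\vp)\,d\lambda,\qquad m(s)=\frac s{e^{2s}-1}.
\]
Thus $J_\rho=\int_1^{1/\rho}P_\lambda\,d\lambda/\lambda$, where in the variable $\tilde s=\lambda s$ the operator $P_\lambda$ is that of Lemma \ref{schauder}(ii) with multiplier $m(\tilde s/\lambda)$. In this variable $b$ has components $(\lambda b_s,b_\vp)$, so $\|b\|+\|\p b\|$ increases by at most a factor $C\lambda$. Apply Lemma \ref{schauder}(ii) and \eqref{up}, and integrate in $\lambda$.
\end{proof}

\section{Averaging Near a Point Vortex}\label{avg}

Consider a forced solution on $[0,T']\subset[0,T]$ with $X(t)\le A$. We take $T$ small in terms of $A$ and put
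\[
\ell=T^{1/4}.
\]
Constants $C_A$ may depend on $A$. Constants $C_0$ may depend on a bound for $X(0)$ but not on $A$. Neither depends on $T$.

By \eqref{prod}, $\omega\in\cC^{3/2}_0$ near each vortex. Hence $|\omega|+|u|+|\dot z_i|\le C_A$, and the vortices stay $9d$ apart. The map
\[
\Lambda_t(x)=x+\sum_i\chi\big(|x-z_i^0|/2d\big)\big(z_i(t)-z_i^0\big)
\]
is a diffeomorphism close to the identity, and is a translation on each $B_{2d}(z_i^0)$.

We prove bounds and difference estimates together. For the latter, consider two solutions with $h=0$, the same data and the same bound $A$. Mark the second with a bar and put
\[
Y=\sup_t\big(|z-\bar z|+\|\theta\circ\Lambda-\bar\theta\circ\bar\Lambda\|_{\cH^{3/2}}+\|q_0\circ\Lambda-\bar q_0\circ\bar\Lambda\|_{\cH^{1/2}}\big).
\]

\noindent{\bf Convention:} In this section all functions are composed with $\Lambda_t$, so that the vortices are at rest. A statement such as $f\in\cC_\mu^\alpha$, $f\in\cC_\mu^{\alpha+1}$ or $f\in S^\mu$ means both of the following, uniformly in time.
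\begin{itemize}
\item[(a)] With $\alpha=3/2$, the norm of $f$ is at most $C_A$.
\item[(b)] With $\alpha=1/2$, the norm of $f-\bar f$ is at most $C_AY$.
\end{itemize}
The words ``with factor $\ell^\beta$'' mean that both bounds are multiplied by $\ell^\beta$. The symbol $O(\cdot)$ is read in the same two ways.

We check both (a) and (b) in Lemma \ref{outer}. Every later quantity in this section is a sum of multilinear expressions in $\theta$, $q_0$, $h$ and the quantities of that lemma, with coefficients independent of the solution. Each multilinear estimate we use holds for both values of $\alpha$. Thus (b) follows by changing one argument at a time.

\subsection{The Stream Function}

Fix a vortex $z_i$. Put $\gamma=\gamma_i$, $\Omega=\gamma r^{-2}$ and $\zeta=\chi(r/d)$. Let $c$ be the limit of $q_0$ at the vortex, and let $\vartheta$ be $\theta$ minus its limit there. Write
\[
v-a_iK(\xi)-\dot z_i=\nabla^\perp\Psi,\qquad\Psi(0)=0 .
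\]
The law of motion of the vortex says that $\nabla\Psi(0)=0$. For $r\le2d$ the material derivative is
\[
D=\p_t+\Omega\p_\vp+b\cdot\p,\qquad b=r^{-2}(-\p_\vp\Psi,\p_s\Psi).
\]

Split $\Gamma=\Gamma^{out}+k+\Gamma^{in}$, with $\Gamma^{out}$ supported in $s\le-1/2$ and $\Gamma^{in}$ in $s\ge1/2$. Together with all their derivatives these kernels are $O(e^{2s})$ and $O(e^s)$ respectively. Indeed,
\begin{equation}\label{series}
\Gamma=-\frac1{2\pi}\re\sum_{n\ge2}\frac{e^{n(s+\ii\vp)}}n\qquad(s<0).
\end{equation}
Let $\psi^{out},\psi^{near},\psi^{in}$ be the integrals of the three kernels, evaluated at $(s-s',\vp-\vp')$, against $\zeta(\omega-c)\,d\xi'$. For $r\le d/2$,
\[
\Psi=\psi^{ext}+\psi^{out}+\psi^{near}+\psi^{in}+h .
\]
Here $\psi^{ext}-cr^2/4$ is the integral of $\Gamma$ against $(1-\zeta)\omega$ and the other point vortices. It is harmonic and vanishes to second order at $0$.

\begin{lemma}\label{outer}
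We have $u\in L^\infty$ and $\dot z_j=O(1)$, and $v\in C^{\alpha+1}$ outside the discs $B_{d/4}(z_j^0)$. Moreover $\psi^{ext},\p_t\psi^{ext}\in S^2$.
\end{lemma}

\begin{proof}
Using cutoffs which move with the vortices, split $\omega$ into pieces supported in the discs $B_{d/8}(z_j)$ and a remainder. In the frame of its own vortex each piece is bounded by $C_A$, and it differs from the barred piece by at most $C_AY$, by \eqref{prod}. The same bounds hold for its velocity, and for all derivatives of that velocity outside $B_{d/6}(z_j)$.

The remainder is bounded in $C^{3/2}$, and the two remainders differ by at most $C_AY$ in $C^{1/2}$. To these we apply the usual Schauder estimate. Passing between $\Lambda$ and $\bar\Lambda$ costs a factor $|z-\bar z|$ and one derivative, which (a) supplies. This proves the assertions about $u$, $\dot z_j$, $v$ and $\psi^{ext}$.

By the weak form of the equation, $\p_t\psi^{ext}$ consists of multiples of the $\dot z_j$ and of integrals of $v\omega$ and $\theta$ against smooth kernels. All of them vanish to second order at $\xi=0$. The only unbounded factor is $K(x-z_j)$. It is locally integrable, and in the frame of $z_j$ it is the same for both solutions. This gives (a) and (b) for $\p_t\psi^{ext}$.
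\end{proof}

\begin{lemma}\label{stream}
Put $\psi^{sl}=\psi^{ext}+\psi^{out}$. Then
\[
\psi^{sl}\in S^2,\quad\p_t\psi^{sl}\in S^1,\quad\psi^{in}\in S^3,\quad\p\psi^{near}\in\cC_3^{\alpha+1},\quad b,\p b\in\cC_0^\alpha ,
\]
and $\psi^{sl}$ does not contain the angular modes $e^{\pm\ii\vp}$. The bound $X\le A$ alone implies $\|\nabla u\|_{L^\infty}\le C_A$.
\end{lemma}

\begin{proof}
For any $\phi$,
\begin{equation}\label{div}
r^2\{\theta,\phi\}=\p_s(\vartheta\,\p_\vp\phi)-\p_\vp(\vartheta\,\p_s\phi),
\end{equation}
and $\vartheta\,\p\phi\in\cC_4^{\alpha+1}$ when $\phi\in S^3$. Let $g$ be supported where $|s-\log\rho|\le1$ and $r\le2d$, with $|g|+|\p g|\le1$. Since $\omega-c=(q_0-c)+\{\theta,\phi_0\}$, integration by parts in \eqref{div} gives
\begin{equation}\label{W1}
\int g\,(\omega-c)\,d\xi=O(\rho^3),\qquad\int g\,\vartheta\,d\xi=O(\rho^3).
\end{equation}

Insert the partition $p_\rho$ into the integrals defining $\psi^{out}$ and $\psi^{in}$. By \eqref{W1}, these functions and their derivatives are bounded respectively by
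\[
\sum_{\rho\gtrsim r}(r/\rho)^2\rho^3\lesssim r^2,\qquad\sum_{\rho\lesssim r}(r/\rho)\rho^3\lesssim r^3 .
\]
Next, $\psi^{near}=k*(r^2\zeta(\omega-c))$ as a convolution on the cylinder. Lemma \ref{schauder}(i) gives $\p^n\psi^{near}\in\cC_2^\alpha$ for $n\le2$. This proves $b,\p b\in\cC_0^\alpha$, and hence $b\in\cC_0^{\alpha+1}$ by \eqref{up}. It also proves the Lipschitz bound for $u$, which has used neither $h$ nor the evolution equations.

To bound $\p\psi^{near}$ in $\cC_3^{\alpha+1}$ it suffices to consider small $r$. Apply Lemma \ref{schauder}(i) and \eqref{up} to $r^2(q_0-c)\in\cC_3^\alpha$. For the other part use \eqref{div} and Lemma \ref{schauder}(i) with exponent $\alpha+1$, which give
\begin{equation}\label{crit}
\p k*(r^2\{\theta,\phi\})\in\cC_4^{\alpha+1}\qquad\text{for }\phi\in S^3 .
\end{equation}

Finally let $g$ be independent of $t$ and satisfy also $|\p^2g|\le1$. Since $b$ and $\p b$ are bounded, \eqref{W1} yields
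\begin{equation}\label{W2}
\begin{aligned}
\frac d{dt}\int g(\omega-c)\,d\xi&=\int(\Omega\p_\vp g+b\cdot\p g)(\omega-c)\,d\xi-\int\vartheta\,\p_1g\,d\xi=O(\rho),\\
\frac d{dt}\int g\,\vartheta\,d\xi&=\int(\Omega\p_\vp g+b\cdot\p g)\,\vartheta\,d\xi=O(\rho).
\end{aligned}
\end{equation}
So $\p_t\psi^{out}$ and its derivatives are bounded by $\sum_{\rho\gtrsim r}(r/\rho)^2\rho\lesssim r$. The statement about angular modes follows from \eqref{series}.
\end{proof}

\subsection{Removal of the Buoyancy Force}

For $f$ with mean zero on circles put $\cA f=\Omega^{-1}\p_\vp^{-1}f$, where the primitive is taken with mean zero. Then $\cA$ maps $S^\mu$ into $S^{\mu+2}$, and
\begin{equation}\label{A}
f=D\cA f-\cA\p_tf-b\cdot\p\cA f .
\end{equation}

For $r\le d$ we have $\phi_0=-\gamma^{-1}r^3\cos\vp$, so $\Omega\p_\vp\phi_0=\xi_2$. Since $\psi^{sl}$ has no first angular mode, $\{\psi^{sl},\phi_0\}$ has mean zero on circles. Near each vortex define
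\[
\phi_1=-\chi(r/\ell)\,\cA\{\psi^{sl},\phi_0\},
\]
and put $\phi=\phi_0+\phi_1$ and $q=\omega-\{\theta,\phi\}$.

\begin{lemma}\label{good}
We have $q-q_0\in\cH^\alpha$ with factor $\ell$, and $Dq\in\cH^\alpha$ with factor $\ell^{-1}$. Both have limit zero at the vortices.
\end{lemma}

\begin{proof}
Lemma \ref{stream} gives $\phi_1\in S^5$ and $\p_t\phi_1\in S^4$. By \eqref{prod}, $q-q_0=-\{\theta,\phi_1\}\in\cC_2^\alpha$. It is supported in $r\le2\ell$, which gives the first assertion.

The velocity is divergence free, so $D\{f,g\}=\{Df,g\}+\{f,Dg\}$. Hence
\[
Dq=\p_1\theta-\{\theta,D\phi\}.
\]
Away from the vortices this lies in $C^\alpha$ by Lemma \ref{outer}. Near a vortex it equals $\{\theta,\xi_2-D\phi\}$, and
\begin{align*}
D\phi-\xi_2={}&\big(1-\chi(r/\ell)\big)\{\psi^{sl},\phi_0\}+\{\psi^{near}+\psi^{in}+h,\phi_0\}\\
&+\p_t\phi_1+b\cdot\p\phi_1 .
\end{align*}
The first term is in $S^3$ and is supported in $r\ge\ell$, so it is in $S^4$ with factor $\ell^{-1}$. The second is $r^{-2}$ times a product of $\p\phi_0\in S^3$ with an element of $\cC_3^{\alpha+1}$. It therefore lies in $\cC_4^{\alpha+1}$, as do the last two terms. We conclude by \eqref{prod}.
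\end{proof}

\subsection{The Corrected Radius}

\begin{lemma}\label{action}
Near each vortex there is a function $\eta=\eta_*+\eta_1$, supported in $r\le2\ell$ and determined at each time by $(\omega,\theta,z)$ at that time, such that
\[
F:=D(y+\eta)\in\cC_0^{\alpha+1}\text{ with factor }\ell^{-2},\qquad
\eta_1\in\cC_0^{\alpha+1}\text{ with factor }\ell^{1/2}.
\]
Here $\eta_*=-2\gamma^{-1}\chi(r/\ell)\re(\kappa_0e^{2\ii\vp})$, where $\kappa_0\in\mathbb C$ depends only on the initial data and $|\kappa_0|\le C_0$.
\end{lemma}

\begin{proof}
We have $Dy=2r^{-4}\p_\vp\Psi$. We shall show that for $r\le2\ell$,
\begin{equation}\label{BE}
\p_\vp\Psi=DB+E,\qquad B-\Omega^{-1}\re\big(\kappa(t)\xi^2\big)\in\cC_{9/2}^{\alpha+1},
\end{equation}
where $E\in\cC_4^{\alpha+1}$ with factor $\ell^{-1}$. The term $\p_\vp h$ goes into $E$. We treat the other parts of $\Psi$ in turn.

\medskip\noindent{\bf The exterior part.} By \eqref{A} and Lemma \ref{outer} we may take
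\[
B^{ext}=\cA\p_\vp\psi^{ext}=\Omega^{-1}(\psi^{ext}-cr^2/4).
\]
Modulo $S^5$ this equals $\Omega^{-1}\re(\kappa^{ext}\xi^2)$, where $\kappa^{ext}$ and $\dot\kappa^{ext}$ are $O(1)$.

\medskip\noindent{\bf The parts at separated radii.} Put
\[
H(\xi,\xi')=\frac{(\Gamma^{out}+\Gamma^{in})(s-s',\vp-\vp')}{\Omega(s)-\Omega(s')},\qquad
B^{far}=\int H\,\zeta\,(\omega-c)\,d\xi' .
\]
For $|\xi'|\sim\rho$, the kernel $H$ and its derivatives on the cylinder are $O(r^4\rho^{-2})$ if $\rho\gtrsim r$, and $O(r\rho)$ if $\rho\lesssim r$. So $B^{far}\in S^4$ by \eqref{W1}. Since $\p_{\vp'}H=-\p_\vp H$, the first identity in \eqref{W2} gives
\[
(\p_t+\Omega\p_\vp)B^{far}=\p_\vp(\psi^{out}+\psi^{in})+E_1+E_2,
\]
where, with derivatives acting on $\xi'$,
\[
E_1=\int(\omega-c)\,b\cdot\p(\zeta H)\,d\xi',\qquad E_2=-\int\vartheta\,\p_1(\zeta H)\,d\xi' .
\]
By \eqref{W1}, scale $\rho$ contributes $\rho^3$ times the size of $H$ to $E_1$, and $\rho^2$ times that size to $E_2$. Hence $E_1$, and the part of $E_2$ coming from $\Gamma^{in}$, lie in $S^4$.

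In the remaining part $E_2^{out}$, every scale $\rho\gtrsim r$ contributes $O(r^4)$. This loses a logarithm, so we average once more. The function $E_2^{out}$ lies in $S^3$ and has mean zero on circles. By the second identity in \eqref{W2}, $\p_tE_2^{out}$ and its derivatives are bounded by $\sum_{\rho\gtrsim r}r^4\rho^{-2}\lesssim r^2$. Using \eqref{A} and $b\cdot\p B^{far}\in\cC_4^{\alpha+1}$, we obtain
\[
\p_\vp(\psi^{out}+\psi^{in})-D\big(B^{far}-\cA E_2^{out}\big)\in\cC_4^{\alpha+1},\qquad\cA E_2^{out}\in S^5 .
\]

To find the leading part of $B^{far}$, compare $H$ with $-(4\pi\Omega(s))^{-1}\re(\xi^2/\xi'^2)$. By \eqref{series} the difference is $O(r^5\rho^{-3})$ for $\rho\gtrsim r$ and $O(r^4\rho^{-2})$ for $\rho\lesssim r$. By \eqref{W1} it contributes $O(r^5|\log r|)$, and so an element of $S^{9/2}$. Accordingly we set
\begin{equation}\label{kappa}
\kappa=\kappa^{ext}-\frac1{4\pi}\sum_\rho\int p_\rho\,\zeta\,(\omega-c)\,\xi'^{-2}\,d\xi' .
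\end{equation}

\noindent{\bf The part at comparable radii.} As $\ell\ll d$, we may ignore $\zeta$. Write $\omega-c=(q-c)+\{\theta,\phi\}$. By \eqref{crit} the contribution of $\{\theta,\phi\}$ goes into $E$. What remains is $\sum_{\rho\lesssim\ell}\p_\vp k*f_\rho$, where $f_\rho=p_\rho r^2(q-c)$. With $L=\rho^{-2}$, Lemmas \ref{stream} and \ref{good} give
\[
\|f_\rho\|_{\alpha,L}=O(\rho^3),\qquad\|Df_\rho\|_{\alpha,L}=O(\rho^3/\ell).
\]
Put $B_\rho=\Omega^{-1}J_\rho f_\rho$. By \eqref{Jid} and $D\Omega^{-1}=2b_s\Omega^{-1}$,
\[
\p_\vp k*f_\rho-DB_\rho=\p_\vp k_\rho*f_\rho-\Omega^{-1}[b\cdot\p,J_\rho]f_\rho-\Omega^{-1}J_\rho Df_\rho-2b_sB_\rho .
\]
All terms are supported in $|s-\log\rho|\le2$, and only the values of $b$ in that strip enter. By Lemma \ref{corr}, in the norm $\|\cdot\|_{\alpha+1,L}$ the first two terms on the right are $O(\rho^4)$, the third is $O(\rho^5|\log\rho|/\ell)$, and $B_\rho$ is $O(\rho^5|\log\rho|)$. The strips have bounded overlap, so summation over $\rho$ completes the proof of \eqref{BE}.

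\medskip\noindent{\bf Conclusion.} Let $\eta=-2\chi(r/\ell)r^{-4}B$ and $\kappa_0=\kappa(0)$. Writing $\chi$ for $\chi(r/\ell)$, we have
\[
F=-2(1-\chi)r^{-2}b_s+2\chi r^{-4}E-2B\,b\cdot\p(\chi r^{-4}),
\]
which has the stated bound. By \eqref{W1} and \eqref{W2}, the term of scale $\rho$ in \eqref{kappa} is $O(\rho)$ and its time derivative is $O(1/\rho)$. At $t=0$ the first of these bounds involves only $X(0)$, so $|\kappa_0|\le C_0$. Moreover
\[
\kappa(t)-\kappa_0=O\Big(T+\sum_\rho\min(\rho,T/\rho)\Big)=O(\ell^2).
\]
The remainder in \eqref{BE} contributes to $\eta$ an element of $\cC_{1/2}^{\alpha+1}$ supported in $r\le2\ell$. These two facts give the bound for $\eta_1$.
\end{proof}

\section{Existence and Uniqueness of the Solution}

\subsection{Uniform Bounds}

We keep the setting of Section \ref{avg}.

\begin{lemma}\label{apriori}
If $T$ is small in terms of $A$, then $X(t)\le C_0$ on $[0,T']$. For two solutions with $h=0$ and the same data, $Y=0$.
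\end{lemma}

\begin{proof}
Give $\Sigma=\R^2\setminus\{z_1^0,\dots,z_N^0\}$ a smooth metric which is Euclidean outside the discs $B_d(z_i^0)$ and equals $dy^2+d\vp^2$ in the discs $B_{d/2}(z_i^0)$. Each puncture becomes a flat cylindrical end. Let $\Theta(y)=y\,\chi(8y^{-1/2}/d)$. Define $M_t:\Sigma\to\Sigma$ to be the identity outside these ends, and on each of them put
\[
M_t(y,\vp)=\big(y^*,\ \vp-\gamma t\,\Theta(y^*)\big),\qquad y^*=y+\eta .
\]
For small $T$, Lemma \ref{action} gives $\|\eta\|_{\cC_0^{5/2}}\le C_0$ and $|\p_y\eta|\le C_A\ell^{1/2}\le1/2$. So $M_t$ is a diffeomorphism, and the differentials of $M_t^{\pm1}$ are bounded in $C^{3/2}$ by $C_0$. These maps change $y$ by a bounded amount, so they multiply the weight $r$ by a factor bounded in $C^{5/2}$. Composition with $M_t^{\pm1}$ therefore has norm at most $C_0$ on $C^\beta(\Sigma)$ and on $\cH^\beta$, for $\beta\le5/2$.

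For two solutions with the same data, $\eta_*=\bar\eta_*$. The fundamental theorem of calculus then gives, in either scale of spaces,
\begin{equation}\label{comp}
\|f\circ M_t^{\pm1}-f\circ\bar M_t^{\pm1}\|_\beta\le C_A\ell^{1/2}\,Y\,\|f\|_{\beta+1},\qquad\beta\le3/2 .
\end{equation}

Let $W$ be the fluid velocity in the coordinates $M_t\circ\Lambda_t^{-1}$. On an end, $W\circ M_t$ has the components
\[
F\qquad\text{and}\qquad\gamma\big(y^*-\Theta(y^*)\big)-\gamma\eta+b_\vp-\gamma t\,\Theta'(y^*)F .
\]
The function $y^*-\Theta(y^*)$ vanishes for large $y^*$, so the unbounded rotation has disappeared. Outside the ends, $W=(\nabla\Lambda)^{-1}(v\circ\Lambda-\p_t\Lambda)$. Lemmas \ref{outer}, \ref{stream} and \ref{action}, with \eqref{comp}, give
\[
\|W\|_{C^{5/2}(\Sigma)}\le C_A\ell^{-2},\qquad\|W-\bar W\|_{C^{3/2}(\Sigma)}\le C_A\ell^{-2}Y .
\]
Since $T\ell^{-2}=\ell^2$ is small, the flow of $W$ is close to the identity in $C^{5/2}$. By the method of characteristics, solutions of $\p_tf+W\cdot\nabla f=g$ satisfy
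\begin{equation}\label{transport}
\|f(t)\|_{\cH^\beta}\le C\Big(\|f(0)\|_{\cH^\beta}+\int_0^t\|g\|_{\cH^\beta}\,d\tau\Big),\qquad\beta\le5/2 .
\end{equation}

Let $\tilde\theta,\tilde q$ be $\theta,q$ in the new coordinates. Apply \eqref{transport} to them, use Lemma \ref{good}, and change back. We find
\[
X(t)\le C_0\big(X(0)+C_A\ell+C_AT\ell^{-1}\big)+C_A\ell ,
\]
which proves the first assertion.

For two solutions, the differences of $\tilde\theta$ and of $\tilde q$ vanish at $t=0$. They solve transport equations with velocity $W$. The sources are $(\bar W-W)\cdot\nabla$ applied to the barred unknowns, together with the difference of the terms $Dq$ in the equation for $\tilde q$. By Lemma \ref{good} and \eqref{comp}, these sources are at most $C_A\ell^{-2}Y$ in $\cH^{3/2}$ and $\cH^{1/2}$ respectively. Apply \eqref{transport}, return to the original coordinates with \eqref{comp}, and pass from $q$ to $q_0$ with Lemma \ref{good}. Since also $|z-\bar z|\le C_ATY$, we get
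\[
Y\le C_A\big(T\ell^{-2}+\ell^{1/2}\big)Y .
\]
Hence $Y=0$ for small $T$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(ii).} Two regular solutions with the same data agree on a maximal interval $[0,t_0]$, which is closed by continuity in time. Lemma \ref{apriori} uses no smoothness of the data beyond a bound for $X$. It may therefore be applied from time $t_0$, and shows that the solutions agree slightly longer if both still exist. \qed

\subsection{Limit of the Approximate Sequence}

We prove Theorem \ref{main}(i) and Theorem \ref{limit} together. The data \eqref{level}, minus their values at $z_i^0$, are bounded in $S^1$. So $X(0)$ is bounded independently of $\epsilon$. Let $C_0\geq X(0)$ be the corresponding constant of Lemma \ref{apriori} and put $A=2C_0$. Let $C_1$ be the Lipschitz bound of Lemma \ref{stream} for this $A$. Fix $T$ small enough for Lemmas \ref{moments} and \ref{apriori}, using the bounds for $h$ from Lemma \ref{forced}.

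\medskip\noindent{\bf Claim:} For small $\epsilon$ the solution of Section \ref{approx} exists on $[0,T]$ and satisfies
\begin{itemize}
\item[(1)] $X\le A$;
\item[(2)] $\supp\delta_i^\epsilon\subset B_d(z_i^\epsilon)$;
\item[(3)] $\omega^\epsilon=\omega_0(z_i^0)$ and $\theta^\epsilon=\theta_0(z_i^0)$ in $B_{R/2}(z_i^\epsilon)$.
\end{itemize}

Suppose (1)--(3) hold on $[0,T']\subset[0,T]$. By (1), the paths stay $9d$ apart and $\|\nabla u^\epsilon\|_{L^\infty}\le C_1$. Lemma \ref{moments} strictly improves (2). Lemma \ref{forced} shows that we have a forced solution, so Lemma \ref{apriori} improves (1) to $X\le A/2$.

For $R/4\le r\le d$, fluid particles obey $|D\log r|=|b_s|\le C_A$. After decreasing $T$, the disc $B_{3R/4}(z_i^\epsilon)$ is thus filled by particles which started in $B_R(z_i^0)$. On this moving set $\theta^\epsilon$ is constant, and so $\omega^\epsilon$ is transported there. This improves (3).

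The solution is smooth and is constant near the paths, so $X$ is continuous in time. Moreover (1) and (3) give $\|\nabla\theta^\epsilon\|_{L^\infty}\le C_AR^{-2}$, so by Theorem \ref{classical} it cannot break down while they hold. The claim follows by continuity.

\medskip\noindent{\bf Claim:} The family converges to a regular solution.

The paths $z_i^\epsilon$ are uniformly Lipschitz. The functions $\omega^\epsilon,\theta^\epsilon$ are uniformly bounded and supported in a fixed ball. At any fixed distance from the paths they are uniformly Lipschitz in $(x,t)$. Along a subsequence, the paths converge uniformly and the functions converge locally uniformly away from the limit paths.

It follows that $\omega^\epsilon\to\omega$ in $C([0,T];L^p)$ for $p<\infty$, and so $u^\epsilon\to u$ uniformly. Since $|\theta^\epsilon-\theta_0(z_i^0)|\le A|x-z_i^\epsilon|$ near the paths, also $\theta^\epsilon\to\theta$ uniformly. Finally $K(\cdot-z_i^\epsilon)\to K(\cdot-z_i)$ in $L^1_{loc}$, and $\nabla h\to0$ uniformly by Lemma \ref{forced}. We may therefore pass to the limit in the forced equations and in the equation for the paths. The bounds for $X$ and $\nabla u$ survive in the limit, which is thus a regular solution.

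By uniqueness the whole family converges. The statement about the supports of the blobs follows from Lemma \ref{moments}. \qed

\subsection{Behavior at the Vortices}

It remains to prove Theorem \ref{main}(iii). Use the coordinates $(y^*,\vp)$ in $r\le\ell$. There
\[
Dy^*=F,\qquad D\vp=\gamma y^*+G,\qquad G=b_\vp-\gamma\eta .
\]
By Lemmas \ref{stream} and \ref{action}, $|G_{y^*}|\le C_A\ell^{1/2}$, and all first derivatives of $F$ and $G$ are at most $C_A\ell^{-2}$. Along a trajectory, the derivatives of $\theta$ in these coordinates solve
\[
D\theta_\vp=-G_\vp\theta_\vp-F_\vp\theta_{y^*},\qquad
D\theta_{y^*}=-(\gamma+G_{y^*})\theta_\vp-F_{y^*}\theta_{y^*}.
\]
The solution of this linear system with initial value $(1,0)$ has second component $-\gamma t(1+O(\ell^{1/2}))$.

Consider a particle starting at a small radius $r_0$. Its initial value is $(\p_\vp\theta_0,0)+O(r_0^3)$, and its coordinate $y$ changes by a bounded amount, so $r/r_0\to1$ as $r_0\to0$. After decreasing $T$ once more, at time $t$ we have
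\begin{equation}\label{thy}
\p_y\theta=-\beta\gamma t\,\p_\vp\theta_0+O(r_0^3),\qquad\tfrac12\le\beta\le2,
\end{equation}
where $\p_\vp\theta_0$ is evaluated at the starting point.

On a sector with vertex $z_i^0$ we have $\p_\vp\theta_0\ge gr_0/2$. By \eqref{thy}, for particles starting there close to the vertex,
\[
|\nabla\theta|\ge2r^{-3}|\p_y\theta|\ge\tfrac14|\gamma|\,g\,t\,r_0^{-2}.
\]
The flow preserves area and $r_0^{-2}$ is not integrable on the sector. Hence $\nabla\theta(t)$ is not integrable near $z_i(t)$.

Now take particles starting on the ray where $\p_\vp\theta_0=gr_0+O(r_0^2)$. For them
\[
\omega-c=\{\theta,\phi_0\}+O(r)=-\frac{2\sin\vp}{\gamma r}\,\p_y\theta+O(r)=2\beta gt\sin\vp+o(1).
\]
Their angle at time $t$ is $\gamma tr_0^{-2}+O(1)$ and depends continuously on $r_0$. So $\sin\vp$ takes both values $\pm1$ along sequences $r_0\to0$. Since $c=\omega_0(z_i^0)$ and $\beta\ge1/2$, this completes the proof of Theorem \ref{main}. \qed

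\begin{thebibliography}{99}

\bibitem{Bj} C. Bjorland, The vortex-wave equation with a single vortex as the limit of the Euler equation, \emph{Comm. Math. Phys.} 305 (2011); arXiv:1010.0023.

\bibitem{CKN} D. Chae, S.-K. Kim and H.-S. Nam, Local existence and blow-up criterion of H\"older continuous solutions of the Boussinesq equations, \emph{Nagoya Math. J.} 155 (1999).

\bibitem{D} R. Danchin, Remarks on the lifespan of the solutions to some models of incompressible fluid mechanics, \emph{Proc. Amer. Math. Soc.} 141 (2013); arXiv:1201.6326.

\bibitem{DK} H. Dong and S. Kim, Partial Schauder estimates for second-order elliptic and parabolic equations, \emph{Calc. Var. Partial Differential Equations} 40 (2011).

\bibitem{F} P. Fife, Schauder estimates under incomplete H\"older continuity assumptions, \emph{Pacific J. Math.} 13 (1963).

\bibitem{HH} Z. Hassainia and T. Hmidi, On the inviscid Boussinesq system with rough initial data, arXiv:1402.6499.

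\bibitem{HHZ} T. Hmidi, H. Houamed and M. Zerguine, Rigidity aspects of singular patches in stratified flows, arXiv:2111.07404.

\bibitem{HKR} T. Hmidi, S. Keraani and F. Rousset, Global well-posedness for Euler-Boussinesq system with critical dissipation, \emph{Comm. Partial Differential Equations} 36 (2011).

\bibitem{ISG} D. Iftimie, T. Sideris and P. Gamblin, On the evolution of compactly supported planar vorticity, \emph{Comm. Partial Differential Equations} 24 (1999).

\bibitem{LM} C. Lacave and E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, \emph{SIAM J. Math. Anal.} 41 (2009).

\bibitem{MP91} C. Marchioro and M. Pulvirenti, On the vortex-wave system, in \emph{Mechanics, Analysis and Geometry: 200 Years after Lagrange}, North-Holland, 1991.

\bibitem{MP93} C. Marchioro and M. Pulvirenti, Vortices and localization in Euler flows, \emph{Comm. Math. Phys.} 154 (1993).

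\bibitem{M} D. Meyer, A uniqueness theorem for the vortex-wave system with non-constant vorticity near the point vortex, arXiv:2608.29721.

\bibitem{NN} Toan T. Nguyen and Trinh T. Nguyen, The inviscid limit of Navier-Stokes equations for vortex-wave data on $\R^2$, \emph{SIAM J. Math. Anal.} 51 (2019).

\bibitem{N} Trinh T. Nguyen, Global-in-time inviscid limit of the Navier-Stokes equations for vortex-wave data, arXiv:2609.32233.

\bibitem{S} P. G. Saffman, The motion of a vortex pair in a stratified atmosphere, \emph{Stud. Appl. Math.} 51 (1972).

\end{thebibliography}
\end{document}
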